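\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\tJ}{\tilde J}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of KAM for presymplectic maps]
{A short proof of the KAM theorem for presymplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

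\begin{abstract}
We give a short, self-contained proof of the a posteriori KAM theorem of Alishah and de la Llave for families of presymplectic maps, with the same exponents and the same loss of analyticity. The proof never separates the kernel of the form from the other directions, and it uses the non-degeneracy of the family only at the initial torus. The non-degeneracy condition of the original statement omits a term. We show by an example that the theorem is false without this term, and we prove it with the term restored. In the case where the original argument applies, the original condition is recovered.
\end{abstract}

\maketitle

\section{Introduction}

A closed $2$-form of constant rank is called presymplectic. Such forms appear when a symplectic form is restricted to a constraint, or when a quasi-periodically forced system is made autonomous by adding angles. Alishah and de la Llave \cite{AL} developed KAM theory on
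\[
M=T^*\T^d\times\T^n,\qquad \T=\R/\Z,
\]
endowed with an exact presymplectic form $\Omega$ whose kernel is the $\T^n$-direction. Given a family $f_\lambda$ of maps preserving $\Omega$ and a frequency $\omega\in\R^{d+n}$, the problem is to find $\lambda$ and $K:\T^{d+n}\to M$ with
\begin{equation}\label{inv}
f_\lambda(K(\theta))=K(\theta+\omega).
\end{equation}
Our aim is to give a simpler proof of their main result, which informally reads as follows.

\begin{theorem}
Let $\omega$ be Diophantine and let $f_\lambda$, $\lambda\in\R^{2d+n}$, be a family of analytic presymplectic diffeomorphisms. If $(K_0,0)$ is non-degenerate and solves \eqref{inv} up to a small enough error, then \eqref{inv} has an exact analytic solution near $(K_0,0)$.
\end{theorem}

The precise statement is Theorem~\ref{main}. Apart from misprints, it differs from \cite[Theorem 3.6]{AL} in one respect. There the family is called non-degenerate if the average of a certain matrix $\Lambda_0$ is invertible. With that definition the theorem is false (Proposition~\ref{counter}). The average has to be taken of $\Psi_0\Lambda_0$, where $\Psi_0$ is an explicit unipotent matrix. This is the exact condition under which the linear system of \cite{AL} can be solved in the way required there (Remark~\ref{necessary}). When the argument given there for solving it is valid, the two conditions agree and we obtain the original statement (Corollary~\ref{original}).

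The proof in \cite{AL} adapts the quasi-Newton method of \cite{dgjv} and refers to that paper for several estimates. A version for vector fields, also based on an adapted basis and a Newton method, is due to Bauer and Petrov \cite{BP}. We keep the idea of solving the linearized equation in a moving frame, but we remove two large parts of the argument.

First, we do not distinguish symplectic from kernel directions, and we do not compute the inverse of the frame. The $d+n$ tangent vectors of the torus are almost invariant. So are the $d$ covectors obtained by contracting $d$ of them with $\Omega$. Taking these covectors as the last rows of a coframe makes the linearized map triangular at once (Lemma~\ref{reduce}). This replaces the three-block computations of \cite[Lemmas 2.7, 4.1, 4.3 and Corollary 4.2]{AL}.

Second, the parameter is corrected by one linear rule, fixed at the initial torus. The iteration is then no longer quadratic, but the extra error involves no loss of analyticity, and geometric convergence is enough. The non-degeneracy of the family never has to be re-established, as it is in \cite[Lemma 6.2]{AL}, and the convergence proof is a short induction.

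Several ingredients are known. Newton schemes with approximate inverses go back to Moser and Zehnder \cite{Mo,Ze}. The almost Lagrangian character of almost invariant tori and the resulting triangular form are taken from \cite{dgjv,AL}. For exact symplectic maps, a two-block proof with a normal frame built from a fixed transversal is given in \cite[Chapter 4]{book} and \cite{FHL}; our $W$ is defined in the same way. A non-degeneracy condition containing the solution of a cohomological equation, as ours does, appears for conformally symplectic maps in \cite{CCL}. Freezing a derivative is the classical chord method, and KAM schemes without quadratic convergence were given by R\"ussmann and P\"oschel \cite{Ru10,Po}. Alazard and Shao \cite{AS} avoid the KAM iteration altogether for Hamiltonian flows in Sobolev classes, by means of paradifferential calculus. No result from these papers is used below.

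\section{Preliminaries and Motivation}\label{sec:prelim}

We use the maximum norm on vectors, the induced norm on matrices, and $|l|_\Z=\sum|l_i|$ on $\Z^{d+n}$. Let
\[
U_\rho=\{\theta\in\C^{d+n}/\Z^{d+n}:|\operatorname{Im}\theta|<\rho\}.
\]
We denote by $\cP_\rho$ the bounded holomorphic vector or matrix functions on $U_\rho$ that are real on $\T^{d+n}$, and by $\|\cdot\|_\rho$ the supremum norm. The symbols $\|g\|_0$ and $\avg g$ stand for the supremum and the average over $\T^{d+n}$. We write
\[
g^+(\theta)=g(\theta+\omega).
\]
A \emph{torus} on $U_\rho$ is a holomorphic map $K$ from $U_\rho$ to the complexification of $M$, real on $\T^{d+n}$, with $DK\in\cP_\rho$.

\begin{defn}
For $\gamma>0$ and $\sigma\ge d+n$, we say that $\omega\in D(\gamma,\sigma)$ if $|l\cdot\omega-m|\ge\gamma|l|_\Z^{-\sigma}$ for all $l\in\Z^{d+n}\setminus\{0\}$ and $m\in\Z$. Note that this forces $\gamma\le1/2$.
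\end{defn}

Fix such an $\omega$. For $g$ with Fourier coefficients $g_l$, set
\[
\cR g=\sum_{l\ne0}\frac{g_l\exp(2\pi i\,l\cdot\theta)}{1-\exp(2\pi i\,l\cdot\omega)}.
\]
Then $\cR g$ has zero average, and
\begin{equation}\label{R}
\cR g-(\cR g)^+=\cR(g-g^+)=g-\avg g .
\end{equation}
For completeness we recall the following estimate with its usual proof.

\begin{proposition}[R\"ussmann \cite{Ru75}]\label{russ}
For $g\in\cP_\rho$ and $0<\delta\le\rho$,
\[
\|\cR g\|_{\rho-\delta}\le c_0\gamma^{-1}\delta^{-\sigma}\|g\|_\rho,
\]
where $c_0$ depends only on $\sigma$ and the dimensions.
\end{proposition}

\begin{proof}
We may take $g$ scalar. Parseval's identity on the tori $\operatorname{Im}\theta=(\pm\rho',\dots,\pm\rho')$, with $\rho'\uparrow\rho$, gives $\sum|g_l|^2\exp(4\pi\rho|l|_\Z)\le2^{d+n}\|g\|_\rho^2$. Put $b_l=|1-\exp(2\pi i\,l\cdot\omega)|^{-2}$. The points $l\cdot\omega$ with $|l|_\Z\le t$ include $0$ and are $\gamma(2t)^{-\sigma}$-separated modulo $1$. Hence $\sum_{0<|l|_\Z\le t}b_l\le C\gamma^{-2}t^{2\sigma}$. Integrating against $4\pi\delta\exp(-4\pi\delta t)\,\dd t$ gives $\sum_{l\neq0} b_l\exp(-4\pi\delta|l|_\Z)\le C\gamma^{-2}\delta^{-2\sigma}$. The Cauchy--Schwarz inequality concludes the proof.
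\end{proof}

Write $\Omega=\dd\alpha$ and $\Omega_u(v,v')=v^\intercal\tJ(u)v'$. Fix a torus $K_0$ on $U_{\rho_0}$, and let $\cB_r$ be the complex $r$-neighborhood of $K_0(U_{\rho_0})$.

\begin{defn}\label{family}
A family of presymplectic diffeomorphisms $f_\lambda$, with $\lambda\in\R^{2d+n}$ and $|\lambda|<r$, is \emph{analytic on $\cB_r$ with bound $A$} if the following holds. The matrix $\tJ$ and the maps $f_\lambda$ extend holomorphically to $\cB_r$, the map $(u,\lambda)\mapsto f_\lambda(u)$ is $C^2$ there, and its first and second derivatives, as well as $\tJ$ and $D\tJ$, are bounded by $A$.
\end{defn}

Fix such a family. For a torus $K$ and a parameter $\lambda$, the \emph{error} $e$ is given by $f_\lambda\circ K=K^++e$. Let $X$ consist of the first $d$ columns of $DK$, and put
\[
F=Df_\lambda(K),\qquad\beta=X^\intercal\tJ(K),\qquad L=\beta\,DK .
\]
A subscript $0$ will indicate that an object belongs to the pair $(K_0,0)$. To improve $(K,\lambda)$ we have to solve approximately
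\begin{equation}\label{lin}
e+F\Delta-\Delta^++\partial_\lambda f_\lambda(K)\,\eps=0 .
\end{equation}

\medskip
\noindent\textbf{Conventions.} The letters $C,c$ denote positive constants that depend only on $d,n,\sigma,\rho_0,r$ and on upper bounds for $A$, $\|DK_0\|_{\rho_0}$ and the quantities $\|W_0\|_{\rho_0}$, $\|\Pi_0\|_{\rho_0}$, $\kappa$ introduced below. We write $O(t)$ for a function bounded by $Ct$ on the indicated strip.

In this section and in Sections~\ref{sec:lin} and~\ref{sec:step}, $K$ is a torus on $U_\rho$, where $\rho_0/2\le\rho\le\rho_0$, and $0<\delta\le1$ satisfies $3\delta<\rho$. We set
\[
E=\|e\|_\rho,\qquad
\vartheta=\|K-K_0\|_\rho+\|DK-DK_0\|_\rho+|\lambda|,\qquad
\mu=\gamma^{-1}\delta^{-\sigma},
\]
and we assume
\begin{equation}\label{small}
\mu^4E+\gamma^{-2}\vartheta\le c_1,
\end{equation}
where $c_1\le1$ is a small enough constant. Since $\mu\ge\delta^{-1}$, a derivative and an application of $\cR$ each cost at most a factor $C\mu$ and a width $\delta$.

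\subsection{Lagrangian properties of approximately invariant tori}
All the geometry that we need is in the next lemma.

\begin{lemma}\label{lagr}
On $U_{\rho-\delta}$,
\begin{equation}\label{two}
F\,DK=DK^++O(\mu E),\qquad\beta^+F=\beta+O(\mu E).
\end{equation}
On $U_{\rho-2\delta}$, we have $L=O(\mu^2E)$.
\end{lemma}

\begin{proof}
Differentiating the definition of $e$ gives $F\,DK=DK^++De$, which proves the first relation. Since $f_\lambda$ preserves $\Omega$,
\[
F^\intercal\tJ(K^++e)F=\tJ(K)
\]
on the real torus. Both sides are holomorphic on $U_\rho$, because $\vartheta+E<r$, so they agree there. Multiply on the left by $X^\intercal$ and use $FX=X^++O(\mu E)$ and $\tJ(K^++e)=\tJ(K^+)+O(E)$. This proves the second relation. Together they give
\[
L^+=\beta^+F\,DK+O(\mu E)=L+O(\mu E).
\]
If $K^*\alpha=\sum\alpha_j\,\dd\theta_j$, then $L_{ij}=\partial_i\alpha_j-\partial_j\alpha_i$, so $\avg L=0$. By \eqref{R} and Proposition~\ref{russ}, $L=\cR(L-L^+)=O(\mu^2E)$ on $U_{\rho-2\delta}$.
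\end{proof}

\subsection{Automatic reducibility}

\begin{defn}\label{ndtorus}
The torus $K_0$ is \emph{non-degenerate} if there are matrices $W_0,\Pi_0\in\cP_{\rho_0}$ with
\[
\beta_0W_0=I_d,\qquad\Pi_0\,DK_0=I_{d+n}.
\]
\end{defn}

A torus that is non-degenerate in the sense of \cite{AL} has this property; see Section~\ref{sec:dict}. Assume it from now on. By \eqref{small}, the matrices $\beta W_0$ and $\Pi_0DK$ are within $1/2$ of the identity. So we can define
\[
W=W_0(\beta W_0)^{-1},\qquad\Pi=(\Pi_0DK)^{-1}\Pi_0,
\]
which satisfy $\beta W=I$ and $\Pi\,DK=I$. Our frame and coframe are the square matrices
\[
P=\begin{pmatrix}DK&W\end{pmatrix},\qquad
T=\begin{pmatrix}\Pi(I-W\beta)\\ \beta\end{pmatrix}.
\]
The subscripts $x$ and $y$ will denote the first $d+n$ and the last $d$ rows of a vector or matrix. Put
\begin{equation}\label{SL}
S=(T^+FW)_x,\qquad\Lambda=T^+\partial_\lambda f_\lambda(K).
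\end{equation}
These matrices are built from $W_0$, $\Pi_0$, $DK$, $\tJ(K)$, $F$ and $\partial_\lambda f_\lambda(K)$ by sums, products, shifts and the two inversions near the identity. Each ingredient is $O(1)$ and differs from its initial value by $O(\vartheta)$. Hence, on $U_\rho$,
\begin{equation}\label{lip}
\Pi,\ P,\ T,\ S,\ \Lambda=O(1),\qquad S-S_0,\ \Lambda-\Lambda_0=O(\vartheta).
\end{equation}

\begin{lemma}\label{reduce}
On $U_{\rho-2\delta}$, we have $T^{-1}=O(1)$ and
\[
TP=I+O(\mu^2E),\qquad
T^+FP=\begin{pmatrix}I&S\\0&I\end{pmatrix}+O(\mu^2E).
\]
\end{lemma}

\begin{proof}
Multiplying out gives
\[
TP=\begin{pmatrix}I-\Pi WL&0\\L&I\end{pmatrix},
\]
which is $I+O(\mu^2E)$ by Lemma~\ref{lagr}. So $T^{-1}=P(TP)^{-1}=O(1)$ by \eqref{small}. By \eqref{two}, the first block column of $T^+FP$ is $(T\,DK)^++O(\mu E)$, and $T\,DK$ is the first block column of $TP$. The second block column consists of $S$ and of $\beta^+FW=\beta W+O(\mu E)=I+O(\mu E)$.
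\end{proof}

\section{Main results}\label{sec:main}

By Lemma~\ref{reduce}, the substitution $\Delta=P\xi$ turns \eqref{lin} into a triangular system, up to a quadratic error. We will see that its obstruction is an average weighted by
\[
\Psi=\begin{pmatrix}I_{d+n}&(\cR S)^+\\0&I_d\end{pmatrix}.
\]

\begin{defn}\label{ndpair}
The pair $(f_\lambda,K_0)$ is \emph{non-degenerate} if $K_0$ is non-degenerate and the matrix
\[
\Gamma=\avg(\Psi_0\Lambda_0)
\]
is invertible. We measure this by the finite number
\[
\kappa=\sup_{\theta\in U_{\rho_0},\ \varphi\in\T^{d+n}}
\Big(\gamma\,|\Gamma^{-1}\Psi_0(\varphi)|+|\Lambda_{0,y}(\theta)\,\Gamma^{-1}\Psi_0(\varphi)|\Big).
\]
\end{defn}

The number $\kappa$ takes the place of $|(\avg\Lambda_0)^{-1}|$ in \cite{AL}. Like $\Gamma$, it involves the small divisors, and in general $\kappa\le C\gamma^{-1}|\Gamma^{-1}|$ with $C$ independent of $\kappa$. The particular form of $\kappa$ is chosen so that no power of $\gamma$ is lost in Corollary~\ref{original}.

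\begin{theorem}\label{main}
Let $\omega\in D(\gamma,\sigma)$, let $K_0$ be a torus on $U_{\rho_0}$, and let $f_\lambda$ be a $(2d+n)$-parameter family of presymplectic diffeomorphisms. Assume that:
\begin{itemize}
\item[(H1)] the family is analytic on $\cB_r$ with bound $A$;
\item[(H2)] the pair $(f_\lambda,K_0)$ is non-degenerate.
\end{itemize}
There are $c,C>0$, depending only on $d,n,\sigma,\rho_0,r$ and on upper bounds for $A$, $\|DK_0\|_{\rho_0}$, $\|W_0\|_{\rho_0}$, $\|\Pi_0\|_{\rho_0}$ and $\kappa$, with the following property. If $0<\delta_0\le\min(1,\rho_0/12)$ and $e_0=f_0\circ K_0-K_0^+$ satisfies
\begin{equation}\label{cond}
\|e_0\|_{\rho_0}\le c\,\gamma^4\delta_0^{4\sigma},
\end{equation}
then there are $\lambda_\infty\in\R^{2d+n}$ and a torus $K_\infty$ on $U_{\rho_0-6\delta_0}$, continuous up to the boundary, such that
\[
f_{\lambda_\infty}(K_\infty(\theta))=K_\infty(\theta+\omega)
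\]
and
\begin{equation}\label{concl}
\|K_\infty-K_0\|_{\rho_0-6\delta_0}+|\lambda_\infty|\le C\gamma^{-2}\delta_0^{-2\sigma}\|e_0\|_{\rho_0}.
\end{equation}
\end{theorem}

The proof occupies the next three sections. We solve the triangular system up to a constant vector of size $\gamma^{-2}\vartheta E$, deduce that one step multiplies the error by $C(\mu^4E+\gamma^{-2}\vartheta)$, and check that this factor stays small.

\section{Estimates for the linearized equation}\label{sec:lin}

\begin{lemma}\label{solve}
Given $h\in\cP_\rho$, let $\xi_y=-\cR h_y$ and $\xi_x=-\cR(h_x+S\xi_y)$. Then
\begin{equation}\label{tri}
h+\begin{pmatrix}I&S\\0&I\end{pmatrix}\xi-\xi^+=\avg(\Psi h).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{R}, the two components of the left side are $\avg(h_x+S\xi_y)$ and $\avg h_y$. Let $w=\cR S$, so that $S=\avg S+w-w^+$. Since $\xi_y$ and $w$ have zero average,
\[
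\avg(S\xi_y)=\avg\big((w-w^+)\xi_y\big)=\avg\big(w^+(\xi_y^+-\xi_y)\big)=\avg(w^+h_y).\qedhere
\]
\end{proof}

We choose the correction of the parameter using the initial matrices $\Gamma$ and $\Psi_0$. Set
\begin{equation}\label{choice}
\eta=T^+e,\qquad\eps=-\Gamma^{-1}\avg(\Psi_0\eta),\qquad h=\eta+\Lambda\eps,
\end{equation}
and let $\xi$ be given by Lemma~\ref{solve}. All of these are real for real $\theta$.

\begin{proposition}\label{linest}
With these choices,
\[
\|\xi\|_{\rho-2\delta}+|\eps|\le C\mu^2E,\qquad|\avg(\Psi h)|\le C\gamma^{-2}\vartheta E.
\]
\end{proposition}

\begin{proof}
We have $\|\eta\|_\rho\le CE$. By the definition of $\kappa$,
\[
|\eps|\le C\gamma^{-1}E,\qquad\|\Lambda_{0,y}\,\eps\|_\rho\le CE .
\]
Using \eqref{lip} and $\vartheta\le\gamma$, we get $\|h\|_\rho\le C\gamma^{-1}E\le C\mu E$ and $\|h_y\|_\rho\le CE$. Proposition~\ref{russ} now gives $\|\xi_y\|_{\rho-\delta}\le C\mu E$, and then $\|\xi_x\|_{\rho-2\delta}\le C\mu^2E$.

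The choice of $\eps$ means that $\avg(\Psi_0(\eta+\Lambda_0\eps))=0$. Therefore
\[
\avg(\Psi h)=\avg\big((\Psi-\Psi_0)h\big)+\avg\big(\Psi_0(\Lambda-\Lambda_0)\big)\eps .
\]
Only values on the real torus enter here. So we may use Proposition~\ref{russ} with the whole width $\rho\ge\rho_0/2$ as the loss, which gives $\|\Psi_0\|_0\le C\gamma^{-1}$ and $\|\Psi-\Psi_0\|_0\le C\gamma^{-1}\vartheta$. Both terms are thus at most $C\gamma^{-2}\vartheta E$.
\end{proof}

\section{Estimates for the improved step}\label{sec:step}

Let $\Delta=P\xi$, $K'=K+\Delta$ and $\lambda'=\lambda+\eps$. Let $e'$ be the error of $(K',\lambda')$, and let $E'$ and $\vartheta'$ be the corresponding quantities on $U_{\rho-3\delta}$.

\begin{lemma}\label{step}
There are constants $c_1,C_1$ such that \eqref{small} implies
\begin{gather*}
\|\Delta\|_{\rho-2\delta}+|\eps|\le C_1\mu^2E,\qquad
\vartheta'\le\vartheta+C_1\gamma^2\mu^4E,\\
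E'\le C_1(\mu^4E+\gamma^{-2}\vartheta)E .
\end{gather*}
\end{lemma}

\begin{proof}
The first estimate follows from Proposition~\ref{linest}. The second follows from the first by Cauchy's inequality, since $1\le\delta^{-1}\le\delta^{-2\sigma}=\gamma^2\mu^2$.

For small $c_1$ we have $\vartheta+C\mu^2E<r$, so the segment from $(K(\theta),\lambda)$ to $(K'(\theta),\lambda')$ lies in the domain of $f$ for $\theta\in U_{\rho-2\delta}$. On this strip Taylor's formula gives
\[
e'=e+FP\xi-P^+\xi^++\partial_\lambda f_\lambda(K)\,\eps+O(\mu^4E^2).
\]
Multiply by $T^+$ and use Lemma~\ref{reduce}, the bound $\xi=O(\mu^2E)$, and \eqref{tri}:
\[
T^+e'=h+\begin{pmatrix}I&S\\0&I\end{pmatrix}\xi-\xi^++O(\mu^4E^2)=\avg(\Psi h)+O(\mu^4E^2).
\]
Since $T^{-1}=O(1)$, the last estimate follows from Proposition~\ref{linest}.
\end{proof}

\section{Iteration and convergence}\label{sec:iter}

\begin{proof}[Proof of Theorem~\ref{main}]
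Put
\[
\delta_j=2^{-j}\delta_0,\qquad\rho_j=\rho_0-6\delta_0+6\delta_j,\qquad\mu_j=\gamma^{-1}\delta_j^{-\sigma},\qquad q=2^{-4\sigma-1}.
\]
Then $\rho_{j+1}=\rho_j-3\delta_j$ and $\rho_j>\rho_0/2$. Choose $c$ so that
\[
(1+2C_1)c\le\min(c_1,q/C_1).
\]
Condition \eqref{cond} says that $t:=\mu_0^4\|e_0\|_{\rho_0}\le c$.

Starting from $(K_0,0)$, we construct pairs $(K_j,\lambda_j)$ on $U_{\rho_j}$ with
\begin{equation}\label{ind}
E_j\le q^jE_0,\qquad\vartheta_j\le2C_1\gamma^2t\,(1-2^{-j}).
\end{equation}
This holds for $j=0$. If it holds for $j$, then $\mu_j^4E_j\le2^{-j}t$, and so
\[
\mu_j^4E_j+\gamma^{-2}\vartheta_j\le(1+2C_1)t\le\min(c_1,q/C_1).
\]
Lemma~\ref{step} applies and gives a new pair with $E_{j+1}\le qE_j$ and $\vartheta_{j+1}\le\vartheta_j+C_1\gamma^22^{-j}t$. This is \eqref{ind} for $j+1$.

The $j$-th correction is at most $C_1\mu_j^2E_j\le C_12^{-j}\mu_0^2E_0$ on a strip containing the closure of $U_{\rho_0-6\delta_0}$. Hence $(K_j,\lambda_j)$ converges uniformly there to a pair $(K_\infty,\lambda_\infty)$ satisfying \eqref{concl} with $C=2C_1$. By \eqref{ind}, $DK_\infty$ is bounded and the limit lies in the domain of $f$. Since $E_j\to0$, the limit solves \eqref{inv}.
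\end{proof}

\begin{remark}
The proof uses $\Gamma^{-1}$ only as a right inverse, so the number of parameters is immaterial. One may also use the average of $\xi_y$ as $d$ further parameters. To do so, append the columns $\binom S0$ to $\Lambda$, call $\zeta$ the corresponding components of $\eps$, and take $\Delta=P\big(\xi+\binom0\zeta\big)$. By Lemma~\ref{reduce}, this adds $\binom{S\zeta}0+O(\mu^4E^2)$ to $T^+e'$, which is the contribution of the new columns. Thus it is enough that the columns of $\Gamma$ and of $\binom{\avg S_0}0$ together span $\R^{2d+n}$, with $\kappa$ computed from the enlarged matrices.
\end{remark}

\section{Comparison with the original statement}\label{sec:comp}

This section is not needed for the proof. It relates Theorem~\ref{main} to \cite[Theorem 3.6]{AL} and shows that the change in the hypothesis cannot be avoided.

\subsection{The hypotheses}\label{sec:dict}
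Write $\tJ=\diag(J,0)$, and let $X_V$ consist of the first $2d$ rows of $X_0$. In \cite{AL} the torus is called non-degenerate if $N=(X_V^\intercal X_V)^{-1}$ exists and a matrix $V$ is invertible. To describe $V$, put
\[
Y=X_VN,\qquad W_0=\begin{pmatrix}J(K_0)^{-1}Y\\0\end{pmatrix},\qquad Q'=\diag(-Y^\intercal,I_n).
\]
Then $\beta_0W_0=I$. Up to the order of the columns of $V$, the matrices $Q$ and $V$ of \cite{AL} are
\[
Q=\begin{pmatrix}\beta_0\\Q'\end{pmatrix},\qquad
V=\begin{pmatrix}0&I_d\\Q'DK_0&Q'W_0\end{pmatrix}.
\]
So $V$ is invertible exactly when $Q'DK_0$ is, and then $\Pi_0=(Q'DK_0)^{-1}Q'$ satisfies Definition~\ref{ndtorus}. The norms of $W_0$ and $\Pi_0$ are controlled by those of $DK_0$, $N$, $V^{-1}$ and $J(K_0)^{-1}$. All of these, and the $C^1$ norm of $J$, enter the estimates of \cite{AL}, although the statement there does not list them all.

Multiplying out gives $VT_0=Q$. Hence $\Lambda_0$ is, up to the order of its rows, the matrix $\Lambda=V^{-1}Q\,\partial_\lambda f$ of \cite{AL}, provided that $V^{-1}Q$ is evaluated at $\theta+\omega$. That shift is missing in the printed formula, but the linearized equation requires it.

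We have also corrected evident misprints. The printed smallness condition has $\|e_0\|$ on both sides of an inequality. We read it in the usual form
\[
C\gamma^{-4}\delta_0^{-4\sigma}\|e_0\|_{\rho_0}<1,\qquad C\gamma^{-2}\delta_0^{-2\sigma}\|e_0\|_{\rho_0}<r,
\]
which amounts to \eqref{cond} because the constants may depend on $r$. The factor $\gamma^2$ in the printed conclusion stands for $\gamma^{-2}$, as in \cite[Section 6]{AL}, and the maximum bounding $\delta_0$ stands for a minimum.

The remaining difference is the factor $\Psi_0$.

\begin{remark}\label{necessary}
The proof in \cite{AL} rests on its Proposition 4.5. There one seeks, for a given $\eta$, a vector $\eps$ and a function $\xi$ of zero average for which the left side of \eqref{tri} vanishes, with $h=\eta+\Lambda\eps$. By \eqref{R}, such a $\xi$ must be the one in Lemma~\ref{solve}. At the initial torus a solution therefore exists if and only if $\Gamma\eps=-\avg(\Psi_0\eta)$ can be solved. Since $\avg\Psi_0=I$, this is possible for all $\eta$ if and only if $\Gamma$ is invertible.
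\end{remark}

The argument given in \cite{AL} first fixes $d$ components of $\eps$, then solves for $\xi_y$, and only afterwards chooses the other components. This presupposes that the other components do not occur in the equation for $\xi_y$, which is case (a) below.

\begin{cor}\label{original}
Assume {\rm(H1)}, that $K_0$ is non-degenerate, and that $\bar\Lambda=\avg\Lambda_0$ is invertible. Then the conclusion of Theorem~\ref{main} holds, with constants depending on $|\bar\Lambda^{-1}|$ instead of $\kappa$, in each of the following cases:
\begin{itemize}
\item[(a)] $\Lambda_{0,y}(\theta)\eps=0$ for all $\theta$ whenever $\bar\Lambda_y\eps=0$;
\item[(b)] $\|S_0-\avg S_0\|_{\rho_0}\le c\gamma$.
\end{itemize}
\end{cor}

\begin{proof}
We show that $\Gamma$ is invertible and $\kappa\le C$, where constants now depend on $|\bar\Lambda^{-1}|$ instead of $\kappa$.

In case (a), the matrix $H=\Lambda_0\bar\Lambda^{-1}$ has average $I$, and its last $d$ rows have the form $(0\ \ H')$. So $\Gamma\bar\Lambda^{-1}=\avg(\Psi_0H)$ is block upper triangular, with identity blocks on the diagonal and corner $O(\gamma^{-1})$. Hence
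\[
\Gamma^{-1}\Psi_0(\varphi)=\bar\Lambda^{-1}\begin{pmatrix}I&O(\gamma^{-1})\\0&I\end{pmatrix},\qquad
\Lambda_{0,y}(\theta)\Gamma^{-1}\Psi_0(\varphi)=\big(0\ \ H'(\theta)\big),
\]
and $\kappa\le C$.

In case (b), Proposition~\ref{russ} gives $\|\Psi_0-I\|_0\le Cc$. For small $c$ it follows that $|\Gamma^{-1}|\le2|\bar\Lambda^{-1}|$, and again $\kappa\le C$.
\end{proof}

\subsection{A counterexample to the uncorrected statement}
Take $d=n=1$, coordinates $(x,y,z)\in\T\times\R\times\T$, the form $\Omega=\dd x\wedge\dd y$, any $\omega\in D(\gamma,\sigma)$, and $K_0(\theta)=(\theta_1,0,\theta_2)$. For this torus $N=1$ and, in the ordering of \cite{AL}, $V^{-1}Q=I$. So the matrix $\Lambda$ of \cite{AL} is $\partial_\lambda f_0(K_0)$, with or without the shift.

\begin{proposition}\label{counter}
There are presymplectic diffeomorphisms $f^s_\lambda$ of $M$, real analytic jointly in the point, in $\lambda\in\R^3$ and in $s\in\R$, such that
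\[
e_0=(s,0,0),\qquad\avg\Lambda=\diag\big(\sin^2\pi(\omega_1+s),\,1,\,1\big),
\]
and such that for $0<s<1$ equation \eqref{inv} has no solution $(K,\lambda)$ with $K$ continuous and homotopic to $K_0$.
\end{proposition}

As $s\to0$ the error tends to zero. Meanwhile $\rho_0$ and $r$ can be kept fixed, by joint analyticity, and all norms in the hypotheses of \cite[Theorem 3.6]{AL} stay bounded, including $|(\avg\Lambda)^{-1}|$. A torus close to $K_0$ is homotopic to it. So that theorem fails if only $\avg\Lambda$ is assumed invertible.

\begin{proof}
Let $a(x)=\cos2\pi x$, and let $\Phi$ be the time-one map of
\[
\dot x=a(x)\sin y,\qquad\dot y=-a'(x)(1-\cos y),\qquad\dot z=0 .
\]
This vector field is bounded and preserves $\Omega$. The map $\Phi$ fixes every point of $\{y=0\}$, and there its derivative in $(x,y)$ is $\left(\begin{smallmatrix}1&a(x)\\0&1\end{smallmatrix}\right)$. Define
\begin{gather*}
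\psi_t(x,y,z)=(x,\,y+ta(x),\,z),\\
g_\lambda(x,y,z)=(x+\omega_1+s,\ y+\lambda_2,\ z+\omega_2+\lambda_3),\\
f^s_\lambda=(\psi_{\lambda_1}\circ\Phi)\circ g_\lambda\circ(\psi_{\lambda_1}\circ\Phi)^{-1}.
\end{gather*}
Then $e_0=(s,0,0)$. Write $a=a(\theta_1)$ and $\tilde a=a(\theta_1+\omega_1+s)$. Along $K_0$, the derivative of $f^s_0$ in $(x,y)$ is $\left(\begin{smallmatrix}1&\tilde a-a\\0&1\end{smallmatrix}\right)$, and the chain rule gives
\[
\Lambda=\begin{pmatrix}(a-\tilde a)a&\tilde a&0\\ \tilde a-a&1&0\\0&0&1\end{pmatrix}.
\]
Its average is as stated.

Suppose that $(K,\lambda)$ solves \eqref{inv} and that $K$ is homotopic to $K_0$. Then $\hat K=(\psi_{\lambda_1}\circ\Phi)^{-1}\circ K$ is also homotopic to $K_0$, and $g_\lambda\circ\hat K=\hat K^+$. The first component of $\hat K$ is $\theta_1+p(\theta)$ with $p$ continuous and periodic. So $s+p-p^+$ is a constant integer, and averaging gives $s\in\Z$.
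\end{proof}

In this example $\lambda_1$ merely changes coordinates, yet $\avg\Lambda$ counts it as a parameter that moves the frequency. The factor $\Psi_0$ removes this effect. At $s=0$ the first row of $\cR S_0$ is $-a$, and the first row of $\Gamma$ vanishes.

\end{document}
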